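\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\title{Hofstadter's $ab-1$ Sequence in Polylogarithmic Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $A$ be the set generated from $2$ and $3$ by applying $ab-1$ to distinct elements. Korsky showed that $A$ has positive lower density. We prove that, for an absolute constant $C$, the set $A$ has density $2/3+o(1)$ in every interval $(x,x+(\log x)^C]$. The value $2/3$ is the largest that congruences modulo $3$ allow.
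\end{abstract}

\section{Introduction}

Start with $2$ and $3$, repeatedly adjoin $ab-1$ for distinct numbers $a,b$ already obtained, and call the resulting set $A$. The question of its density is due to Hofstadter and was circulated by Erd\H{o}s \cite{Erdos1977,ErdosGraham1980,Bloom424}. Korsky \cite{Korsky} recently proved that $|A\cap[1,x]|\geq cx$ for some $c>0$ and all large $x$. In the other direction, Steinerberger observed (see \cite{Bloom424}) that no element of $A$ is congruent to $1$ modulo $3$. We show that this obstruction determines the density of $A$ in every interval of polylogarithmic length.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, as $x\to\infty$,
\[
|A\cap(x,x+H]|=\Bigl(\frac23+o(1)\Bigr)H
\]
uniformly for $(\log x)^C\leq H\leq x$.
\end{theorem}

No exceptional set of $x$ is excluded. In particular, consecutive elements of $A$ near $x$ differ by $O((\log x)^C)$, and $A$ has natural density $2/3$. We have not optimized $C$, and we do not know whether $H\to\infty$ suffices or whether $A$ has bounded gaps. Our method needs $H>\log x$, because an integer of size $x$ can be divisible by every prime up to about $\log x$.

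The proof follows the integers $\lceil u/V\rceil$ for a real number $u$ and a decreasing sequence of scales $V$. Korsky's interval coding carries membership in $A$ from one scale to the next, and for typical $u$ it keeps $V$ near the powers of a fixed integer $q$. We show that nearby paths can be made to merge. This gives a periodic set of positive density that lies almost entirely in $A$, and it shows that $A$ contains a positive proportion of the primes.

A prescribed short interval need not contain a typical $u$. We therefore divide $u$ by a random integer $\ell M/r$, where $\ell$ is prime and $r$ is a random divisor of a fixed integer $M$. The quotient is linear in $r$, so its exponential sums can be estimated although $r$ is only polylogarithmic in $u$. The factor $M/r$ is then removed along the path, one prime at a time. That stretch of the path is randomized by a second, smaller integer of the same kind, whose own factors are removed using the length of the interval. A second moment argument and a sieve complete the proof.

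We use the following elements of $A$, each obtained from distinct inputs:
\[
\begin{gathered}
5=2\cdot3-1,\quad 9=2\cdot5-1,\quad 14=3\cdot5-1,\quad 17=2\cdot9-1,\quad 26=3\cdot9-1,\\
27=2\cdot14-1,\quad 41=3\cdot14-1,\quad 44=5\cdot9-1,\quad 53=2\cdot27-1,\quad 131=3\cdot44-1.
\end{gathered}
\]
Below, the map $T_a(x)=ax-1$ is applied to an element of $A$ only when that element differs from $a$, and nearly always it is larger than $a$.

The study of orbits of integer affine maps goes back to Klarner and Rado \cite{KlarnerRado1974}; see \cite{Lagarias2016} for its history and \cite{ShamazovTalambutsa,Kalmynin} for recent results. The closest earlier work is \cite{Korsky}, from which we take the drift inequality stated as \lemref{lem:drift}. Kalmynin \cite{Kalmynin} clears denominators of rational points along real orbits in order to prove that Klarner's sequences have density zero. We use a similar device in \lemref{lem:merge}.

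Several other ingredients have precedents. The passage from drift to exponential moments follows Hajek \cite{Hajek}, and the merging lemma plays the role of a reset word for an automaton \cite{Volkov}. Equidistribution of dilates is studied in \cite{AlonPeres}. The use of primes in several ranges to combine local congruences is in the spirit of \cite{MRT}.

\section{Steering and Merging}

The letter $c$ denotes positive absolute constants, not always the same. Call a positive integer \emph{smooth} if its prime factors lie in $\Sigma=\{2,3,5,7,17\}$; the product of these primes is $3570$. A \emph{word} is a composition of maps $T_a$ with $a\in\{2,3,5,9,14,17\}$. For real $u$ and $V>0$ put
\[
I=[1/9,1),\qquad f_V(u)=\lceil u/V\rceil-u/V.
\]
If $T$ is any composition of maps $T_a$, with slope $Q$, then $T(\lceil u/V\rceil)=Qu/V+T(f_V(u))$. Hence
\begin{equation}\label{eq:lead}
T(f_V(u))\in[0,1)\quad\Longleftrightarrow\quad T(\lceil u/V\rceil)=\lceil Qu/V\rceil,
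\end{equation}
and in that case $f_{V/Q}(u)=T(f_V(u))$. When this holds for a word $T$, we say that $V$ \emph{leads to} $V/Q$ at $u$. The scale $V$ is \emph{active} at $u$ if $f_V(u)\in I$. It is \emph{marked} at $u$ if, in addition, $\lceil u/V\rceil$ is an element of $A$ exceeding $17$. If a marked scale leads to an active scale, then the latter is marked.

Let $\Gamma$ be the multiplicative group generated by $2,3,5,7$, and put
\[
q=2^{31}3^{26}5^{11}7,\qquad
\beta(2^{a}3^{b}5^{d}7^{m})=(a-31m,\ b-26m,\ d-11m).
\]
Thus $\beta\colon\Gamma\to\Z^3$ is a homomorphism whose kernel is generated by $q$. Since $\Gamma$ is dense in $(0,\infty)$, finitely many intervals $V\cdot(25,26-\frac19)$ with $V\in\Gamma$ cover $[1,q]$. Scaling by powers of $q$ shows that
\begin{equation}\label{eq:seed}
\text{every $u\geq1$ has a marked $V\in\Gamma$ with $\lceil u/V\rceil=26$ and $|\beta(V)|=O(1)$.}
\end{equation}

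The next statement is the drift inequality in the proof of \cite[Lemma 2]{Korsky}. The transition probabilities there are the proportions of length below.

\begin{lemma}[Korsky]\label{lem:drift}
There are a finite partition $\mathcal K$ of $I$ into intervals, a finite set $\mathcal W$ of nonempty words with slopes in $\Gamma$, and a constant $R$ with the following property. For each $E\in\mathcal K$ and $h\in\Z^3$, the interval $E$ has a partition into intervals $J$, each mapped onto a member of $\mathcal K$ by a word in $\mathcal W$ of slope $Q_J$, such that
\[
\sum_J\frac{|J|}{|E|}\,|h+\beta(Q_J)|\leq|h|-1\qquad\text{if }|h|>R.
\]
\end{lemma}

\begin{lemma}\label{lem:step}
There is a constant $\Lambda\geq3$ such that for every $V\in\Gamma$ and every large integer $k$ there is a set $\mathcal B(V,k)\subseteq I$ as follows. It is a union of at most $\Lambda^k$ intervals of total length at most $e^{-ck}$. If $f_V(u)\in I\setminus\mathcal B(V,k)$, then $V$ leads at $u$ to an active $V'\in\Gamma$ with
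\[
2\leq V/V'\leq\Lambda^k,\qquad |\beta(V')|\leq\max\bigl(|\beta(V)|-k/4,\ k/4\bigr).
\]
\end{lemma}

\begin{proof}
Choose $\theta$ uniformly in $I$ and put $h_0=-\beta(V)$. Apply $k$ successive words to $\theta$, choosing each by \lemref{lem:drift} from the current point and the current vector $h_i$, and put $h_{i+1}=h_i+\beta(Q_J)$. If $\theta=f_V(u)$, then $V$ leads to an active $V'$ with $\beta(V')=-h_k$.

Given the first $i$ choices, the current point is uniform on a member of $\mathcal K$. The increments of $h_i$ are bounded, and $e^z\leq1+z+z^2$ for $|z|\leq1$. So for a small fixed $\lambda>0$,
\[
\E\bigl[e^{\lambda|h_{i+1}|}\mid\text{first $i$ choices}\bigr]\leq e^{-\lambda/2}e^{\lambda|h_i|}+O(1).
\]
Thus $\E e^{\lambda|h_k|}\leq e^{\lambda(|h_0|-k/2)}+O(1)$. By Markov's inequality, the required bound on $|h_k|$ fails with probability $O(e^{-\lambda k/4})$. Finally, the sequence of choices is constant on intervals of length at least $e^{-O(k)}$.
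\end{proof}

\begin{lemma}\label{lem:merge}
Let $\Omega\subset\Gamma$ be a finite set of integers divisible by $9$, let $M_0\in\Gamma$ be a common multiple of them, and let $n_0\in\Z$. There are a smooth $W$ and an integer $0\leq W'<W$ with the following property. If $n\equiv n_0\pmod{M_0}$ and $V\in\Omega$ is active at $n$, then $Wn-W'$ is the image of $\lceil n/V\rceil$ under a word. Moreover, $Wn-W'\equiv-229\pmod{3570}$.
\end{lemma}

\begin{proof}
Choose $u_0\in(n_0-1,n_0)$ of the form $M_0z/(11\cdot3^i)$ with $z\in\Z$ and $11\nmid z$. Since $9\mid V$, a scale $V\in\Omega$ is active at $u_0$ exactly when it is active at $n_0$, or at any $n\equiv n_0\pmod{M_0}$. The denominator of $f_V(u_0)$ is $11$ times a power of $3$.

We first show that some word sends any such fraction in $[1/13,1)$ to $1/11$. Consider the following moves. The repeated maps expand away from $1/3$, $1$, $1/4$ and $1/13$ respectively, and our fraction is none of these.
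\begin{center}
\small
\begin{tabular}{lll}
\toprule
interval & move & destination\\
\midrule
$[14/39,2/3)$ & $T_3$ & $[1/13,1)$\\
$[14/117,2/9)$ & $T_9$ & $[1/13,1)$\\
$[1/3,14/39)$ & $T_2\circ T_5$, repeated & $[14/39,23/39)$\\
$[2/3,1)$ & $T_2$, repeated & $[1/3,2/3)$\\
$[1/9,14/117)$ & $T_{14}$ & $[5/9,79/117)$\\
$[2/9,1/3)$ & $T_5$, repeated & $[1/9,2/9)\cup[1/3,2/3)$\\
$[1/13,1/9)$ & $T_{14}$, repeated & $[1/9,5/9)$\\
\bottomrule
\end{tabular}
\end{center}
Each of the last five rows leads into earlier rows. So $T_3$ or $T_9$ is applied arbitrarily often, and the denominator drops to $11$. On the fractions $j/11$ we have the following loops at $j=1$.
\begin{center}
\small
\begin{tabular}{llr}
\toprule
numerators & multipliers & slope\\
\midrule
$1,6,1$ & $17,2$ & $34$\\
$1,3,4,1$ & $14,5,3$ & $210$\\
$1,6,7,3,4,1$ & $17,3,2,5,3$ & $34\cdot45$\\
$1,3,4,9,7,3,4,1$ & $14,5,5,2,2,5,3$ & $210\cdot100$\\
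$1,6,7,10,9,7,3,4,1$ & $17,3,3,2,2,2,5,3$ & $34\cdot45\cdot12$\\
\bottomrule
\end{tabular}
\end{center}
The remaining numerators join these loops by $2\to7$, $8\to5$ and $5\to4$, with multipliers $9$, $2$ and $3$. This proves the claim.

Let $Q_1,\ldots,Q_5$ be the slopes of the loops. They are congruent to $1$ modulo $11$. In the quotient of the multiplicative group $\langle\Sigma\rangle$ by $\langle Q_1,\ldots,Q_5\rangle$ we have
\[
17=2^{-1},\qquad 3=2^{-2},\qquad 5=2^4,\qquad 7=2^{-3},\qquad 2^{10}=1.
\]
Since $2$ is a primitive root modulo $11$, the $Q_i$ generate the whole kernel of $\langle\Sigma\rangle\to(\Z/11\Z)^\times$.

Each active $V\in\Omega$ leads at $u_0$ to some $V^*$ with $f_{V^*}(u_0)=1/11$. Then $11u_0/V^*\equiv-1\pmod{11}$, so all the $V^*$ lie in one coset of this kernel. Write $V^*=V_*\prod Q_i^{e_i(V)}$ with $V_*$ independent of $V$. For large $m$, going around the $i$th loop $m+e_i(V)$ times leads to the common scale $V_*\prod Q_i^{-m}=1/W_0$, where $W_0$ is a smooth integer. Thus a word of slope $VW_0$ sends $\lceil n_0/V\rceil$ to $\lceil W_0u_0\rceil$. For $n\equiv n_0\pmod{M_0}$, the same word sends $\lceil n/V\rceil$ to
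\[
W_0(n-n_0)+\lceil W_0u_0\rceil=W_0n-W_0',\qquad 0\leq W_0'<W_0.
\]
Now apply the word $T_3\circ T_5\circ T_{14}\circ T_{17}$, which is the map $x\mapsto3570x-229$.
\end{proof}

Fix a small $\gamma>0$ with $\gamma\log\Lambda\leq1/4$, and put
\[
\mathcal C=\{V\in\Gamma:|\beta(V)|\leq\gamma\log V\}.
\]
For $\gamma$ small enough, every large $V\in\mathcal C$ is an integer divisible by $9$, and it divides $q^t$ for every integer $t\geq\log V$. For such $V$, let $F_V$ be the set of $n\in\Z$ at which $V$ is inactive or leads to an active $V'\in\mathcal C$ with $\sqrt V\leq V'<V$. This set has period $V$, and the same condition at a real $u$ is equivalent to $\lceil u\rceil\in F_V$. By \lemref{lem:step} with $k=\lceil\gamma\log V\rceil$, the complement of $F_V$ has density at most $V^{-c}$.

Fix a large $V_0$ such that these densities sum to less than $1/2$ over $V\geq V_0$. Put $\Omega=\mathcal C\cap[\sqrt{V_0},V_0)$, and fix a common multiple $M_0\in\Gamma$. From now on $t$ denotes a large integer. By the pigeonhole principle there is $n_0$ such that the decreasing sets
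\[
\mathcal F_t=\{n\equiv n_0\ (\mathrm{mod}\ M_0):\ n\in F_V\text{ for all }V\in\mathcal C\cap[V_0,e^t]\}
\]
have density bounded away from zero. Take $W,W'$ from \lemref{lem:merge}, and put
\[
G_t=\{Wn-W':n\in\mathcal F_t\},\qquad P_t=Wq^t.
\]
The set $G_t$ has period $P_t$ and density at least $c$. Its elements are coprime to $3570$ and congruent to $2$ modulo $3$.

\begin{lemma}\label{lem:periodic}
\textup{(a)} If $\lceil u\rceil\in G_t$ and some $V\in\mathcal C\cap[V_0,e^t]$ is marked at $u/W$, then $\lceil u\rceil\in A$.

\textup{(b)} Let $J$ be an interval with $|J|\geq WS$. Suppose that for all $u\in J$ outside a set of measure $\eta|J|$, some $V\in\mathcal C\cap[V_0,S]$ is marked at $u/W$. Then
\[
|(G_t\cap J)\setminus A|\ll(\eta+e^{-ct})|J|+1.
\]
\end{lemma}

\begin{proof}
In (a), write $\lceil u\rceil=Wn-W'$ with $n\in\mathcal F_t$. Then $n=\lceil u/W\rceil$. Repeated use of the conditions $n\in F_V$ gives a scale in $\Omega$ that is marked at $n$, and \lemref{lem:merge} applies.

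In (b), discard also those $u$ for which $\lceil u/W\rceil\notin F_V$ for some $V\in\mathcal C\cap(e^t,S]$. They have measure $O(e^{-ct}|J|)$, since the periods are at most $|J|$ and the $V$ are smooth. Every remaining $u$ has a scale in $\mathcal C\cap[V_0,e^t]$ marked at $u/W$. By (a), if $b\in G_t\setminus A$, then all of $(b-1,b]\cap J$ was discarded.
\end{proof}

By \eqref{eq:seed}, part (b) applies to $J=(X,2X]$ with $S=2X/(25W)$ and $\eta=0$. Hence, for all large $t$ and $X$,
\begin{equation}\label{eq:global}
|(G_t\cap(X,2X])\setminus A|\ll e^{-ct}X+1.
\end{equation}

\section{Prime Multipliers}

\begin{lemma}\label{lem:primes}
For each smooth $d$ there is $c_d>0$ with the following property. Let $\nu$ be coprime to $3570$, with $d\nu\not\equiv2\pmod3$. For all $y$ large in terms of $d$ and $t$, at least $c_dy/\log y$ primes $p\in(y,2y]$ satisfy
\[
dp\in A,\qquad \nu p^{-1}\in G_t\pmod{P_t}.
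\]
In particular, $A$ contains $\gg y/\log y$ primes in $(y,2y]$ for large $y$.
\end{lemma}

\begin{proof}
Let $\Z_\Sigma=\prod_{p\in\Sigma}\Z_p$, with Haar measure $\mu$. We claim that $A$ is dense in $\{a\in\Z_\Sigma:a\not\equiv1\pmod3\}$. Modulo a smooth multiple of $6$, the maps $T_{41},T_{53},T_{131}$ are permutations, so their compositions form a group. Since $T_a\circ T_b-T_b\circ T_a=b-a$, this group contains the translations by $12$ and $90$, and hence by $6$. The elements $T_{41}(5)=204$ and $T_{41}(14)=573$ of $A$, together with their images under $T_{41}$, represent $0,3,5,2$ modulo $6$. This proves the claim.

Let $\mathcal G$ be the intersection of the closures of the sets $G_t$ in $\Z_\Sigma$. It has positive measure and consists of units congruent to $2$ modulo $3$. For a unit $\nu$ with $d\nu\not\equiv2\pmod3$, put
\[
\mathcal T=1+d\nu\mathcal G^{-1},\qquad \Phi(a)=\mu\{g\in\mathcal G:ag\in\mathcal T\}.
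\]
By Fubini's theorem, $\int\Phi\,d\mu=\mu(\mathcal G)\mu(\mathcal T)>0$. So $\Phi(a_0)>0$ for some $a_0$ with no zero coordinate, and $a_0\in\mathcal T\mathcal G^{-1}$ forces $a_0\not\equiv1\pmod3$. Points near $a_0$ are multiples of $a_0$ by units near $1$. Since translation on $\Z_\Sigma^\times$ is continuous in $L^1$, the function $\Phi$ is continuous at $a_0$. Thus $\Phi(a)>0$ for some $a\in A$, and then
\[
\mathcal X=\{\xi\in\Z_\Sigma^\times:\ d\xi+1\in a\mathcal G,\ \nu\xi^{-1}\in\mathcal G\}
\]
has positive measure. For fixed $a$ this measure is continuous in $\nu$. By compactness, we may take $a$ from a finite set and bound $\mu(\mathcal X)$ below, both in terms of $d$ alone.

Choose $t'\asymp\log\log y$ with $t'\geq t$ and $e^{-ct'}\leq(\log y)^{-2}$, where $c$ is as in \eqref{eq:global}. Write $a=a_1a_2$ with $a_1$ smooth and $a_2$ coprime to $3570$. By the Siegel--Walfisz theorem, $\gg_d y/\log y$ primes $p\in(y,2y]$ satisfy
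\[
p\equiv\xi\pmod{a_1P_{t'}}\ \text{ for some }\xi\in\mathcal X,\qquad dp\equiv-1\pmod{a_2}.
\]
For these primes, $b=(dp+1)/a$ is an integer in $G_{t'}$, and $\nu p^{-1}\in G_t\pmod{P_t}$. By \eqref{eq:global}, all but $o(y/\log y)$ of the integers $b$ lie in $A$, and then $dp=ab-1\in A$. The last assertion is the case $d=\nu=1$.
\end{proof}

\section{Paths for a Mixing Variable}

Write $e(\tau)=e^{2\pi i\tau}$. Call a random real number $U$ \emph{$(\delta,S)$-mixing} if
\[
|\E\,e(U/w)|\leq\delta\qquad\text{for all real }w\in[1,S].
\]
Say that $u$ is \emph{$(\sigma,h)$-marked} if some $V\in\Gamma$ with $|\log V-\sigma|\leq h$ and $|\beta(V)|\leq h$ is marked at $u$.

We use the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Chapter 2]{KN} in dimensions one and two. It implies that if all nontrivial Fourier coefficients of a probability measure on the torus, with frequencies at most $D$, have modulus at most $\delta$, then the measure of any box differs from its volume by $O(1/D+\delta\log^2D)$. In this section $K$ is a sufficiently large absolute constant and $s$ is large.

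\begin{lemma}\label{lem:steer}
There is a constant $C_1$, independent of $K$, such that the following holds with probability $1-O(1/s)$ for every $(s^{-K},e^s)$-mixing $U$. Whenever $V\in\Gamma$ is marked at $U$, with $\log V\leq s$ and $|\beta(V)|\leq s$, the number $U$ is $(\sigma,C_1\log s)$-marked for every $\sigma$ with
\[
(\log s)^2\leq\sigma\leq\log V-C_1|\beta(V)|.
\]
\end{lemma}

\begin{proof}
Choose $k\asymp\log s$ so that the sets in \lemref{lem:step} have length at most $s^{-6}$, and put $D=\lceil\Lambda^ks^6\rceil=s^{O(1)}$. For $V\in\Gamma\cap[D,e^s]$, the Erd\H{o}s--Tur\'an inequality gives
\[
\Prob\bigl(f_V(U)\in\mathcal B(V,k)\bigr)\ll s^{-6}+\Lambda^k(1/D+s^{-K}\log^2D)\ll s^{-6}.
\]
There are $O(s^4)$ such $V$ with $|\beta(V)|\leq s$. So with probability $1-O(1/s)$ none of these events occurs.

Now iterate \lemref{lem:step} from the given marked scale. Each step lowers the logarithm of the scale by an amount between $\log2$ and $k\log\Lambda$. After at most $4|\beta(V)|/k+1$ steps we have $|\beta|\leq k/4$, and this persists. The path therefore has a term as required, and it reaches that term before falling below $D$.
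\end{proof}

The next lemma removes prescribed multipliers from the scale. Here $W$ is the constant in the definition of $G_t$.

\begin{lemma}\label{lem:remove}
Let $U\geq e^{3s}$ be $(s^{-K},e^{2s})$-mixing. Let
\[
Z=(Wp_1)\cdots(Wp_n),\qquad n\leq s^{1/10},\quad p_i\in A,\quad p_i\leq s^{1/10}.
\]
Outside an event of probability $O(s^{-1/4})$, if $U/Z$ is $(s/2,s^{3/5})$-marked, then $U$ is $(\sigma,C_1\log s)$-marked for every $\sigma\in[(\log s)^2,s/4]$.
\end{lemma}

\begin{proof}
Put $U_0=U/Z$, $U_i=Wp_iU_{i-1}$ and $\sigma_i=s/2-is^{4/5}$. Each $U_i$ is $(s^{-K},e^s)$-mixing, so we may assume that the conclusion of \lemref{lem:steer} holds for all of them. We show that, outside an event of probability $O(s^{-2/5})$, if $U_{i-1}$ is $(\sigma_{i-1},s^{3/5})$-marked then $U_i$ is $(\sigma_i,s^{3/5})$-marked. Induction and a last use of \lemref{lem:steer} then give the result.

Put $t=\lceil4C_1\gamma^{-1}\log s\rceil$ and $D=P_t^2s^2=s^{O(1)}$. Choose $m=\lceil\sqrt s\,\rceil$ integers $j$, more than $\log D$ apart, with $|j\log q-\sigma_i|\leq s^{3/5}$. For each of them put $u_j=WU_{i-1}/q^j$, and let $\mathcal E_j$ be the event
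\[
\lceil u_j\rceil\in G_t,\qquad T_{p_i}(f_1(u_j))\in I.
\]

Suppose that $U_{i-1}$ is $(\sigma_{i-1},s^{3/5})$-marked and that $\mathcal E_j$ occurs. By \lemref{lem:steer}, $U_{i-1}$ is $(j\log q+t/2,C_1\log s)$-marked, say by $V$. Then $V/q^j$ lies in $\mathcal C\cap[e^{t/4},e^t]$ and is marked at $u_j/W$. \lemref{lem:periodic}(a) gives $\lceil u_j\rceil\in A$. Since $p_iu_j=U_i/q^j$, it follows from \eqref{eq:lead} that $q^j$ is marked at $U_i$, as desired.

It remains to show that some $\mathcal E_j$ is likely to occur. The event $\mathcal E_j$ says that $u_j/P_t=U_{i-1}/q^{j+t}$ lies modulo $1$ in a fixed union of at most $P_t$ intervals, of total length $\rho\gg1/p_i\geq s^{-1/10}$. If $j\neq j'$ and $h,h'$ are integers of size at most $D$, not both zero, then the spacing ensures that
\[
hq^{-j-t}+h'q^{-j'-t}=\pm1/w\qquad\text{with }1\leq w\leq e^s.
\]
Hence, if $K$ is large enough,
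\[
\Prob(\mathcal E_j)=\rho+O(s^{-2}),\qquad \Prob(\mathcal E_j\cap\mathcal E_{j'})=\rho^2+O(s^{-2}).
\]
By Chebyshev's inequality, the probability that no $\mathcal E_j$ occurs is $\ll(m\rho)^{-1}+(s\rho)^{-2}\ll s^{-2/5}$.
\end{proof}

\section{Random Divisors}

Write $\|\tau\|$ for the distance from $\tau$ to the nearest integer.

\begin{lemma}\label{lem:divisor}
For every large $X$ there are an integer $M$, a random divisor $r\leq X^2$ of $M$, and an integer $n\leq(\log X)^{102}$ with the following properties. The quotient $M/r$ is always a product of $n$ primes of $A$, each at most $2(\log X)^{100}$. For every real $\tau$ we have
\[
|\E\,e(\tau r)|\leq X^{-1/100},
\]
unless $\|b\tau\|\leq X^{-19/10}$ for some integer $1\leq b\leq X^{1/10}$.
\end{lemma}

\begin{proof}
Put $y=(\log X)^{100}$ and $k=\lfloor\log X/\log(2y)\rfloor$. Let $\mathcal P$ be the set of primes of $A$ in $(y,2y]$, and put $M=\prod_{p\in\mathcal P}p^{2k}$. Let $r=r'r''$, where $r'$ and $r''$ are independent, each a product of $k$ independent uniform elements of $\mathcal P$. Then $r',r''\leq X$ and $n=2k(|\mathcal P|-1)$. By \lemref{lem:primes}, each value of $r'$ or $r''$ has probability at most
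\[
(k/|\mathcal P|)^k\leq(2y)^{-0.98k}\leq X^{-0.97}.
\]

By Dirichlet's theorem there is a reduced fraction $a/b$ with $b\leq X^{19/10}$ and $|b\tau-a|\leq X^{-19/10}$. We may assume that $b>X^{1/10}$. Vinogradov's bilinear estimate \cite[Chapter 13]{IK} states that
\[
\Bigl|\sum_{j,j'\leq X}\alpha_j\alpha'_{j'}e(\tau jj')\Bigr|
\ll\|\alpha\|_2\|\alpha'\|_2\,(X^2/b+X+b)^{1/2}\log X.
\]
Applied to the laws of $r'$ and $r''$, it gives $|\E\,e(\tau r)|\ll X^{-0.97+0.95}\log X$.
\end{proof}

For the rest of the paper $x$ is large, and $o(1)$ refers to $x\to\infty$. Put
\[
L=\log\log x,\qquad s_2=L^{2000},\qquad s_3=L^{1/2},\qquad
Y_1=(\log x)^{100K},\qquad Y_2=s_2^{100K}.
\]
Let $\mathcal L_i$ be the set of primes of $A$ in $(Y_i,Y_i^2]$. By \lemref{lem:primes},
\begin{equation}\label{eq:mass}
\sum_{\ell\in\mathcal L_i}\frac1\ell\asymp1\qquad(i=1,2).
\end{equation}

\begin{lemma}\label{lem:average}
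For fixed $t$, and uniformly over intervals $J\subseteq[\sqrt x,3x]$ with $|J|\geq Y_1^3$,
\[
\sum_{\ell_1\in\mathcal L_1}\sum_{\ell_2\in\mathcal L_2}
\Bigl|\Bigl(G_t\cap\frac J{\ell_1\ell_2}\Bigr)\setminus A\Bigr|\ll\bigl(e^{-ct}+o(1)\bigr)|J|.
\]
\end{lemma}

\begin{proof}
For $i=1,2$, take $M_i,r_i,n_i$ from \lemref{lem:divisor} with $X=X_i=Y_i^2$, and choose $\ell_i\in\mathcal L_i$ with probability proportional to $1/\ell_i$. Choose $u$ uniformly in $J$, and let all five choices be independent. Put
\[
Z_i=W^{n_i}M_i/r_i,\qquad
U_3=\frac u{W\ell_1\ell_2},\qquad U_2=\frac{U_3}{Z_2},\qquad U_1=\frac{U_2}{Z_1}.
\]
Then $Z_1$ has the form required in \lemref{lem:remove} with $s=s_2$, and $Z_2$ has that form with $s=s_3$. Also $M_i$ and $Z_i$ are at most $\exp(L^{O(1)})$. We pass from $U_1$ to $U_2$ to $U_3$, using a different source of randomness at each stage.

\emph{First stage.} Condition on $u,\ell_2,r_2$. Then $U_1=vr_1/\ell_1$ with $v\in[x^{1/3},3x]$ fixed. Put $s_1=\log v$, and let $1\leq w\leq v$. Suppose that
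\[
\Bigl\|\frac{bv}{w\ell_1}\Bigr\|\leq X_1^{-19/10}\qquad\text{for some }1\leq b\leq X_1^{1/10}.
\]
Since $\ell_1\leq X_1$, the prime $\ell_1$ then divides the integer nearest to $bv/w$. That integer lies in $[1,x^2]$ and has $O(\log x)$ prime factors. So this event has probability $O(X_1^{1/10}Y_1^{-1}\log x)$. By \lemref{lem:divisor},
\[
|\E\,e(U_1/w)|\ll Y_1^{-1/50}=(\log x)^{-2K}.
\]
Hence $U_1$ is $(s_1^{-K},e^{s_1})$-mixing.

We have $\log U_1=s_1+O(L)$. Start from the marked scale in \eqref{eq:seed}, and apply words from \lemref{lem:drift} until $\log V\leq s_1$. This takes $O(L)$ steps and gives a marked $V$ with $\log V=s_1-O(L)$ and $|\beta(V)|=O(L)$. By \lemref{lem:steer}, with probability $1-o(1)$ the number $U_1$ is $(s_2/2,s_2^{3/5})$-marked.

\emph{Second stage.} Condition instead on $u$ and $r_1$. Then $Z_1$ is fixed, and $U_2=vr_2/(\ell_1\ell_2)$ for a new fixed $v\in[x^{1/3},3x]$. Fix $1\leq w\leq e^{2s_2}$ and $1\leq b\leq X_2^{1/10}$, and put $z=bv/w\in[x^{1/4},x^2]$. Let $m(\ell_1)$ be a multiple of $\ell_1$ nearest to $z$. Since $\ell_2\leq X_2$,
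\[
\Bigl\|\frac z{\ell_1\ell_2}\Bigr\|\leq X_2^{-19/10}\quad\Longrightarrow\quad\ell_2\mid m(\ell_1).
\]

Put $\eta=Y_2^{-2/5}$. Call an integer $m$ \emph{heavy} if $|m-z|\leq Y_1^2$ and $\Prob(\ell_2\mid m)\geq\eta$. Two distinct heavy integers have $O(L)$ common prime factors, since these divide their difference. So $\ell_2$ divides both with probability $O(L/Y_2)=o(\eta^2)$. By inclusion--exclusion, there are fewer than $\lceil2/\eta\rceil$ heavy integers. Each has $O(\log x)$ prime factors, and therefore
\[
\Prob\bigl(\ell_2\mid m(\ell_1)\bigr)\leq\eta+\Prob\bigl(m(\ell_1)\text{ is heavy}\bigr)
\ll\eta+\frac{\log x}{\eta Y_1}\ll\eta.
\]
Summing over $b$ and applying \lemref{lem:divisor}, we obtain
\[
|\E\,e(U_2/w)|\ll Y_2^{-1/5}+X_2^{-1/100}\ll s_2^{-2K}.
\]
Hence $U_2$ is $(s_2^{-K},e^{2s_2})$-mixing. We have $(\log s_2)^2\leq s_3/2$ and $C_1\log s_2\leq s_3^{3/5}$. So \lemref{lem:remove} and the first stage show that $U_2$ is $(s_3/2,s_3^{3/5})$-marked with probability $1-o(1)$.

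\emph{Third stage.} Condition on everything except $u$. Then $U_3$ is uniform on an interval of length at least $\log x=e^L$, so $|\E\,e(U_3/w)|\leq we^{-L}$. Thus $U_3$ is $(s_3^{-K},e^{2s_3})$-mixing. By \lemref{lem:remove} and the second stage, $U_3$ is $(s_3/4,C_1\log s_3)$-marked with probability $1-o(1)$. In that case some $V\in\mathcal C\cap[V_0,e^{s_3}]$ is marked at $U_3$.

Finally, apply \lemref{lem:periodic}(b) to each interval $J/(\ell_1\ell_2)$ with $S=e^{s_3}$. The exceptional proportions have mean $o(1)$ under the weights $1/(\ell_1\ell_2)$, and there are $o(|J|)$ pairs $(\ell_1,\ell_2)$. Summing with \eqref{eq:mass} gives the result.
\end{proof}

\section{Second Moment and Sieve}

We now remove the average over $\ell_1$ and $\ell_2$.

\begin{lemma}\label{lem:short}
For fixed $t$, and uniformly over intervals $J\subseteq[x^{2/3},3x]$ with $|J|\geq Y_1^5$,
\[
|(G_t\cap J)\setminus A|\ll\bigl(e^{-ct}+o(1)\bigr)|J|.
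\]
\end{lemma}

\begin{proof}
Put $N=\lceil P_te^t\rceil$, and let $U$ be uniform on $J/W$. Let $N<j\leq2N$, let $a=\ell_1\ell_2$ with $\ell_i\in\mathcal L_i$, and let $g$ be a residue class modulo $P_t$ contained in $G_t$. Consider the event that $q^j$ is active at $U$ and
\[
\lceil U/q^j\rceil=T_{\ell_2}(T_{\ell_1}(b))=ab-\ell_2-1\qquad\text{for some }b\in g.
\]
Let $\Xi$ be the number of these events that occur, and let $\Xi'$ be the number that occur with $b\notin A$. If $\Xi>\Xi'$, then some $q^j$ is marked at $U$.

Each event places $U$ in one interval of length $\frac89q^j$ modulo $q^jaP_t$, so it has density $\pi_a=8/(9aP_t)$. Any two events have a common period of size $O_t(Y_1^4Y_2^4)=o(|J|)$. Hence their individual and joint probabilities equal the corresponding densities up to a factor $1+o(1)$. In particular, $\E\,\Xi\asymp N$ by \eqref{eq:mass}.

Suppose that intervals $I_1,I_2$ are repeated with integer periods $m_1,m_2$, and put $m=\gcd(m_1,m_2)$. The intersection of the two periodic sets has density
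\[
\frac m{m_1m_2}\sum_{k\in\Z}|I_2\cap(I_1+km)|\leq\frac{|I_1||I_2|}{m_1m_2}\Bigl(1+\frac m{|I_2|}\Bigr).
\]
For events indexed by $(j,a,g)$ and $(j',a',g')$ with $j\leq j'$, we have $m=q^jP_t\gcd(a,a')$. So their joint density is at most
\[
\pi_a\pi_{a'}\bigl(1+2P_t\gcd(a,a')q^{j-j'}\bigr).
\]
By \eqref{eq:mass}, $\sum_{a,a'}\gcd(a,a')/(aa')\ll1$. It follows that
\[
\E\,\Xi^2\leq(1+o(1))\bigl((\E\,\Xi)^2+O(NP_t)\bigr).
\]
Chebyshev's inequality now gives $\Prob(\Xi\leq\frac12\E\,\Xi)\ll P_t/N+o(1)$.

For given $j$ and $a$, the relevant integers $b$ lie within $O(1)$ of $J/(Wq^ja)$, and each arises with probability at most $Wq^j/|J|$. Applying \lemref{lem:average} to each $J/(Wq^j)$ gives $\E\,\Xi'\ll N(e^{-ct}+o(1))$. By Markov's inequality and the preceding bound, $\Xi>\Xi'$ with probability $1-O(e^{-ct})-o(1)$. Now apply \lemref{lem:periodic}(b) with $S=q^{2N}$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:main}]
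Take $C=600K$. The set of residues $\{0,2\}$ modulo $3$ is closed under $ab-1$, so $|A\cap(x,x+H]|\leq2H/3+O(1)$. It suffices to show, for each $\varepsilon>0$ and all large $x$, that only $O(\varepsilon H)$ integers $n\in(x,x+H]$ with $n\not\equiv1\pmod3$ are missing from $A$.

Write $n+1=d\nu$, with $d$ smooth and $\nu$ coprime to $3570$. Then $d\nu\not\equiv2\pmod3$. Choose $k$ with $5\cdot2^{-k}<\varepsilon$. All but $O(\varepsilon H)$ of our integers have $d\mid3570^k$, and we consider only these. Let $c_*$ be the least of the constants $c_d$ in \lemref{lem:primes} for $d\mid3570^k$. Choose $T\geq3$ with $T^{-c_*/2}<\varepsilon$, and then choose $t$ with $e^{-ct}\log T<\varepsilon$, where $c$ is as in \lemref{lem:short}.

The class of $n$ modulo $3570^{k+1}P_t$ determines $d$, and it determines $\nu$ modulo $P_t$. Fix $y$ large in terms of $k,T,t$. For each such class, \lemref{lem:primes} provides a set $\mathcal P$ of primes in $(y,y^T]$ with
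\[
\sum_{p\in\mathcal P}\frac1p\geq\frac{c_*}2\log T,
\qquad dp\in A,\quad\nu p^{-1}\in G_t\pmod{P_t}\quad(p\in\mathcal P).
\]
All these moduli are independent of $x$. By the Chinese remainder theorem, the proportion of $n$ in the class for which $n+1$ has no prime factor in $\mathcal P$ is
\[
\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr)+o(1)\leq\varepsilon+o(1).
\]
Every other $n$ in the class has the form
\[
n=(dp)b-1,\qquad dp\in A,\quad b\in G_t,\quad b>dp,
\]
and so belongs to $A$ unless $b\notin A$. Apply \lemref{lem:short} to the intervals $(x+1,x+H+1]/(dp)$. The number of $n$ arising with $b\notin A$ is
\[
\ll\bigl(e^{-ct}+o(1)\bigr)\sum_{d\mid3570^k}\ \sum_{y<p\leq y^T}\frac H{dp}
\ll\bigl(e^{-ct}+o(1)\bigr)H\log T\ll\varepsilon H.\qedhere
\]
\end{proof}

\end{document}
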